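# Modular elements of the lattices of semigroup and epigroup varieties: classification and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaprynskiĭ, Skokov and Vernikov classified the cancellable elements of the lattices of semigroup varieties and of epigroup varieties. We classify the larger class of modular elements in both lattices, by a bijection between modular nil-varieties and explicit combinatorial data. For a nil-variety defined by identities of length at most $L$, we show that the modularity criterion need only be checked on words of length at most $3L+5$. Nevertheless, it is undecidable whether a finite set of identities defines a modular variety.

## 1. Introduction

An element $x$ of a lattice is *cancellable* if $x\vee y=x\vee z$ and $x\wedge y=x\wedge z$ imply $y=z$. It is *modular* if
$$y\le z\ \Longrightarrow\ (x\vee y)\wedge z=(x\wedge z)\vee y .$$
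Equivalently, $x$ is modular if the cancellation law holds for all comparable $y,z$. The notion is self-dual.

Let $\mathbb{SEM}$ and $\mathbb{EPI}$ be the lattices of varieties of semigroups and of epigroups, the latter with pseudoinversion as a unary operation. The periodic varieties form a common sublattice. Let $\mathbf{SL}$ be the variety of semilattices.

### Notation

*Words* are elements of the free semigroup $F$ on a countably infinite alphabet. A word $w$ has length $|w|$, and its *content* $\operatorname{con}w$ is its set of letters. It is *linear* if no letter is repeated.

Write $u\le v$ if $v=e\,\xi(u)\,e'$ for some $\xi\in\operatorname{End}F$ and possibly empty words $e,e'$. Write $u\sim v$ if $v$ is a bijective renaming of $u$; this means that $u\le v\le u$. Write $u<v$ if $u\le v$ and $u\not\sim v$.

The symmetric group on a set $X$ of letters is $S_X$, and $S_w=S_{\operatorname{con}w}$. A permutation of $X$ fixes all other letters. A *power word* is a word
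$$p_{n,k}=(x_1\cdots x_n)^k\qquad(n,k\ge1)$$
with distinct letters $x_i$. Its *shift* is the cycle $(x_1\,\dots\,x_n)$.

As usual, $w\approx0$ abbreviates $wt\approx tw\approx w$ with $t\notin\operatorname{con}w$. A variety defined by such identities is *0-reduced*. A *nil-variety* satisfies $x^k\approx0$ for some $k$. To a nil-variety $\mathbf N$ we attach
$$P=\{w: \mathbf N\not\models w\approx0\},\qquad G_w=\{\sigma\in S_w:\mathbf N\models w\approx\sigma w\}\quad(w\in P).\tag{1}$$

A word $w\in P$ is *symmetric* if $G_w\ne1$. Words $u,v\in P$ form a *critical pair* if they have the same number $n\in\{3,4\}$ of letters, $[S_u:G_u]=3$, and $[S_v:G_v]\in\{2,3\}$.

A subgroup $G\le S_n$ is *admissible* in each of the following cases:

- $n\le3$ or $G=1$;
- $n=4$ and $G$ contains the normal Klein group $V_4$;
- $n\ge5$ and $G\supseteq A_n$.

Consider these conditions on $\mathbf N$.

- **(a)** If $u\in P$ and $\mathbf N\models u\approx v$, then $v=\sigma u$ for some $\sigma\in S_u$.
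- **(b)** $G_u$ is admissible for every $u\in P$.
- **(c)** In every critical pair, $u\le v$ or $v\le u$.
- **(c′)** In every critical pair, $u\sim v$.

### Known results

The cancellable elements of $\mathbb{SEM}$ and $\mathbb{EPI}$ were determined in [8]. The problem of describing the modular elements of $\mathbb{SEM}$ is posed in [11] and in the survey [9].

The problem reduces to nil-varieties by work of Ježek and McKenzie [2] (see also [11]); for epigroups the reduction is in [7]. All 0-reduced varieties are modular, as first noted by Vernikov and Volkov (see [2, 7]). Vernikov [11] proved that (a) is necessary and settled the commutative case. Skokov and Vernikov [10] settled the case of a permutational identity of length 3.

The best general result is due to Shaprynskiĭ and Skokov [6]: in both lattices, (a), (b), (c) are necessary for a nil-variety to be modular, and (a), (b), (c′) are sufficient. They announce without proof that these conditions are equivalent. They defer this, and a full description which they do not state, to a second part. To my knowledge that part has not appeared.

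### New results

**Definition.** A *scheme* $(P,G)$ consists of a set $P\subsetneq F$, closed downwards under $\le$, and admissible groups $G_w\le S_w$ for $w\in P$. We require that $G_{\varphi w}=\varphi G_w\varphi^{-1}$ for every renaming $\varphi$, and that (c′) holds. We also require the following rules for every symmetric $w\in P$, all distinct $x,y\in\operatorname{con}w$ and every letter $t\notin\operatorname{con}w$.

- **(R1)** If $wt\in P$, then $G_w\le G_{wt}$. If $tw\in P$, then $G_w\le G_{tw}$.
- **(R2)** If $w[y\mapsto x]\in P$, then $G_w=\langle(x\,y)\rangle$.
- **(R3)** If $w'=w[x\mapsto xt]\in P$, then at least one of the following holds:
  - (i) $G_w$ fixes $x$, and $G_w\le G_{w'}$;
  - (ii) $w$ has three letters $x,x',z$, it lies in $\{xx',z\}^+\cup\{x'x,z\}^+$, $G_w=\langle(x\,x')\rangle$, and $G_{w'}\supseteq A_4$;
  - (iii) $w$ is a power word and $G_{w'}=S_{w'}$;
  - (iv) $w$ is a power word, $G_w$ is generated by its shift, and $G_{w'}$ contains the shift of $w'$.

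This definition does not refer to the deducibility of identities. Let $\mathbf N(P,G)$ be the variety defined by
$$w\approx0\quad(w\notin P),\qquad w\approx\sigma w\quad(w\in P,\ \sigma\in G_w).$$

**Theorem 1 (classification).** *For a nil-variety $\mathbf N$ the following are equivalent:*

1. *$\mathbf N$ is modular in $\mathbb{SEM}$;*
2. *$\mathbf N$ is modular in $\mathbb{EPI}$;*
3. *$\mathbf N$ satisfies* (a), (b), (c);
4. *$\mathbf N$ satisfies* (a), (b), (c′);
5. *$\mathbf N=\mathbf N(P,G)$ for a scheme $(P,G)$.*

*The scheme is unique and is given by* (1). *The modular elements of $\mathbb{EPI}$ are exactly the varieties $\mathbf N(P,G)$ and $\mathbf N(P,G)\vee\mathbf{SL}$. Those of $\mathbb{SEM}$ are the same varieties together with the variety of all semigroups.*

We say that one of the conditions (a)–(c′) holds *up to length $\ell$* if it holds for the words $u$, or the critical pairs of words, of length at most $\ell$.

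**Theorem 2 (finite test).** *Let a nil-variety $\mathbf N$ be defined by identities whose sides have length at most $L$. Then $\mathbf N$ is modular if and only if* (a), (b), (c′) *hold up to length $3L+5$.*

**Theorem 3 (undecidability).** *The set of finite systems of semigroup identities that define a modular nil-variety is recursively enumerable. However, no algorithm decides modularity, even for finite systems containing an identity $w\approx0$.*

Theorem 1 proves the equivalence announced in [6] and adds the parametrization by schemes. Theorems 2 and 3 have no counterpart in [6].

**Examples.**

- By [8], the cancellable nil-varieties correspond to the schemes in which $P$ consists of linear words and possibly squares of letters, and every $G_w$ is trivial or equal to $S_w$.
- The 0-reduced varieties correspond to the schemes with all groups trivial.
- Every word $w$ occurs with every admissible group $H\le S_w$. Take $P=\{v:v\le w\}$, $G_w=H$, and $G_v=1$ for $v<w$. The rules (R1)–(R3) are then vacuous.

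## 2. Preliminaries

We use three published results.

- **(F1)** The modular elements of the subgroup lattice of $S_n$ are exactly the admissible subgroups [1, Propositions 3.1, 3.7, 3.8].
- **(F2)** A modular element of $\mathbb{SEM}$ or $\mathbb{EPI}$, other than the variety of all semigroups, is $\mathbf N$ or $\mathbf N\vee\mathbf{SL}$ for a nil-variety $\mathbf N$ ([2, Proposition 1.6], [11, Proposition 2.1], [7]).
- **(F3)** $\mathbf{SL}$ is an atom and a neutral element of both lattices ([12, Proposition 4.1], [7, Theorem 1.1]).

By (F3), the map $\mathbf V\mapsto(\mathbf V\wedge\mathbf{SL},\mathbf V\vee\mathbf{SL})$ represents either lattice as a subdirect product of a two-element chain and the filter $[\mathbf{SL})$. An element $x$ is modular exactly when $(x\vee(y\wedge z))\wedge z=(x\wedge z)\vee(y\wedge z)$ for all $y,z$. Hence
$$\mathbf V\text{ is modular}\iff \mathbf V\vee\mathbf{SL}\text{ is modular in }[\mathbf{SL})\iff\mathbf V\vee\mathbf{SL}\text{ is modular}.\tag{2}$$

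The list of admissible groups gives two facts.

- **(G1)** A nontrivial admissible group is transitive, unless it acts on three letters and is generated by a transposition.
- **(G2)** Two admissible subgroups of $S_n$ are comparable, unless $n\in\{3,4\}$ and they are two of the four subgroups of index 2 or 3. These four are $A_n$ and three conjugate subgroups of index 3. Any two of them generate $S_n$ and intersect in $K$, where $K=1$ for $n=3$ and $K=V_4$ for $n=4$.

We also use the following evident fact.

- **(W)** If $u\le v$, $|u|\ge|v|$, and $u,v$ have the same number of letters, then $u\sim v$.

Fix a finite set $X$ of letters. The *elementary operations* on words of content $X$ are renamings and the following, where $t\notin X$ and $x\ne y$ lie in $X$:

- *appends* $w\mapsto wt$ and $w\mapsto tw$;
- *splits* $w\mapsto w[x\mapsto xt]$;
- *merges* $w\mapsto w[y\mapsto x]$.

Every map $f(w)=e\,\xi(w)\,e'$ on words of content $X$ has a *standard factorization* $f=f_2f_1$. The map $f_1$ first appends one letter for each nonempty word among $e,e'$. It then splits letters until each $x\in X$ and each appended letter has become a linear word of length $|\xi(x)|$, $|e|$ or $|e'|$, respectively. The map $f_2$ is a sequence of merges followed by a renaming. All intermediate words lie between $w$ and $f(w)$ in the order $\le$, and $|f_1(w)|=|f(w)|$.

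A *theory* is a fully invariant congruence. From now on $\theta$ is the theory of $\mathbf N$. The words outside $P$ form a single $\theta$-class, and $P$ is closed downwards.

## 3. The necessary and the sufficient condition

The two propositions of this section are due to Shaprynskiĭ and Skokov [6], with (a) going back to [11] and the use of the groups $G_w$ to [1]. We include short proofs to keep the paper self-contained.

**Proposition 4.** *A nil-variety that is modular in $\mathbb{SEM}$ or $\mathbb{EPI}$ satisfies* (a), (b), (c).

*Proof.* In either case, for all theories $\alpha\subseteq\beta$ of periodic semigroup varieties,
$$\beta\cap(\theta\vee\alpha)=\alpha\vee(\beta\cap\theta).\tag{3}$$
Choose $k$ with $\mathbf N\models x^k\approx0$.

**Condition (a).** Let $u,v\in P$ and $u\mathrel\theta v$. If a letter $x$ occurred in only one of these words, the substitution $x\mapsto x^k$ would show that the other is zero. So their contents agree.

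Suppose that $u\not\sim v$, and say $|u|\ge|v|=m$. By (W), $u\not\le v$. Take $x\in\operatorname{con}u$. Let $\alpha$ be generated by $u\approx ux^k$, and let $\beta$ be generated by $x_1\cdots x_m\approx x_1\cdots x_my$. Both varieties are periodic, and $\alpha\subseteq\beta$. The chain
$$v\mathrel\theta u\mathrel\alpha ux^k\mathrel\theta vx^k$$
shows that $(v,vx^k)$ belongs to the left side of (3).

The $\alpha$-class of $v$ is $\{v\}$, because $u\not\le v$. Every word $\beta$-related to $v$ has the form $vs$. If $s$ is nonempty and $v\mathrel\theta vs$, then $v\mathrel\theta vs^k$, contrary to $v\in P$. So the class of $v$ on the right side of (3) is $\{v\}$, a contradiction.

**Test theories.** Let $W\subseteq P$ be either $S_Xu$ or $S_Xu\cup S_Xv$, where the words have content $X$ and, in the second case, $u$ and $v$ are incomparable. The set
$$I=\{s:s>w\text{ for some }w\in W\}$$
is closed upwards and contains no renaming of a word of $W$.

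For an $S_X$-invariant equivalence $\rho$ on $W$, let $\hat\rho$ consist of the diagonal, $I\times I$, and all renamings of pairs in $\rho$. A map $w\mapsto e\,\xi(w)\,e'$ either acts on $W$ as a renaming or sends $W$ into $I$. Hence $\hat\rho$ is the theory of a nil-variety.

The set $W$ is a union of $\hat\rho$-classes and, by (a), of $\theta$-classes. Restricting (3) to $W$ shows that $\theta|_W$ is modular in the lattice of $S_X$-invariant equivalences on $W$.

**Condition (b).** Take $W=S_Xu$. The action is free and transitive, so this lattice is the subgroup lattice of $S_X$, and $\theta|_W$ corresponds to $G_u$. Apply (F1).

**Condition (c).** Let $u,v$ be an incomparable critical pair. Since $G_u$ is not normal, we can rename $v$ so that both words have content $X$ and $G_u\ne G_v$. Choose a third subgroup $B$ of index 2 or 3.

For $H\le S_X$, let $\rho_H$ be the equivalence on $W=S_Xu\cup S_Xv$ with classes $\pi Hu\cup\pi Hv$. By (G2), the relation $\theta|_W\vee\rho_K$ is universal, and $\theta|_W\cap\rho_B\subseteq\rho_K$. So the modular law fails for $\rho_K\subsetneq\rho_B$. ∎

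**Proposition 5.** *A nil-variety satisfying* (a), (b), (c′) *is modular in both lattices.*

*Proof.* We work with semigroup terms for $\mathbb{SEM}$ and with unary semigroup terms for $\mathbb{EPI}$. A term involving pseudoinversion is zero in $\mathbf N$. So in both cases the terms outside $P$ form one $\theta$-class.

Let $\theta_0$ be the theory of $\mathbf N\vee\mathbf{SL}$. It consists of the pairs in $\theta$ with equal content. By (2), it suffices to take content-preserving theories $\alpha\subseteq\beta$ with
$$\beta\subseteq\alpha\vee\theta_0,\qquad \beta\cap\theta_0\subseteq\alpha,$$
and prove that $\alpha=\beta$. Let $C$ be a $\beta$-class of content $X$. Let $Z$ be the set of terms of content $X$ outside $P$.

*Case 1: $C$ meets $Z$.* The union $Y$ of the $\alpha$-classes meeting $Z$ is $S_X$-invariant and contains $Z$. By (a), it is also a union of $\theta_0$-classes. Hence it is a union of $\beta$-classes, and $C\subseteq Y$. Thus every element of $C$ is $\alpha$-related to an element of $C\cap Z$. Any two elements of $C\cap Z$ are related by $\beta\cap\theta_0\subseteq\alpha$. So $C$ is one $\alpha$-class.

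*Case 2: $C\subseteq P$.* Choose an $\alpha$-class $D\subseteq C$. Let $A\le B$ be the setwise stabilizers of $D$ and $C$ in $S_X$, and put
$$H=\langle A,\ G_w: w\in D\rangle .$$
The set $HD$ is a union of $\alpha$-classes and of $\theta_0$-classes, so $C\subseteq HD$. It follows that $C=BD$ and $B\le H$.

Choose $u\in D$ with $|G_u|$ maximal. Suppose that $w\in D$ and $G_w\not\le G_u$. By (G2), the words $u,w$ form a critical pair in some order. By (c′), $w=\pi u$ for some $\pi\in S_X$. Then $\pi\in A$ and $G_w=\pi G_u\pi^{-1}$. Therefore $H=\langle A,G_u\rangle$.

Also $B\cap G_u\le A$, because $\beta\cap\theta_0\subseteq\alpha$. By (b) and (F1),
$$B=B\cap\langle A,G_u\rangle=\langle A,B\cap G_u\rangle=A .$$
Hence $C=D$. ∎

## 4. Symmetric words and the classification

The main point is that (a) and (b), applied to words with *more* letters, leave very few nonzero words above a symmetric word.

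**Lemma 6.** *Let $w$ be symmetric, and let $w'\in P$ be obtained from $w$ by one append, merge or split. Assume* (a) *and* (b) *up to length $|w'|$. Then the corresponding rule* (R1), (R2) *or* (R3) *holds. In the case of an append or a split, $w'$ is symmetric.*

*Proof.* Denote the operation by $f$. For $\sigma\in G_w$ we have $f(\sigma w)\mathrel\theta w'$. So (a) gives
$$f(\sigma w)\in G_{w'}\,w' .\tag{4}$$
Appends and splits are injective on words of a fixed content. Together with (4), this gives the last assertion.

**Appends.** Here $f(\sigma w)=\sigma w'$, which gives (R1).

**Merges.** A word partitions its positions according to the letter they carry, and renaming does not change this partition. The partition for $w[y\mapsto x]$ is obtained from that for $w$ by uniting the parts of $x$ and $y$. The partition for $(\sigma w)[y\mapsto x]$ is obtained from that for $w$ by uniting the parts of $\sigma^{-1}x$ and $\sigma^{-1}y$.

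By (4), these partitions coincide. So $G_w$ preserves $\{x,y\}$, and (G1) gives $G_w=\langle(x\,y)\rangle$.

**Splits.** Let $w'=w[x\mapsto xt]$. If $G_w$ fixes $x$, then $f(\sigma w)=\sigma w'$ and (i) holds. Assume from now on that $G_w$ moves $x$.

Draw an arrow $y\to z$ between letters of $w$ if every occurrence of $y$ is immediately followed by $z$ and every occurrence of $z$ is immediately preceded by $y$. In-degrees and out-degrees are at most one. There are no cycles, because the position of the first occurrence increases along arrows. So the components are paths. They spell linear words, which we call the *blocks* of $w$. The word $w$ is a product of copies of its blocks, and it is a power word exactly when it has one block.

List the lengths of the blocks in order of first occurrence. This list is invariant under renaming. Splitting a letter adds one to the length of its block and changes nothing else in the list.

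Now $f(\sigma w)$ is a renaming of the word obtained from $w$ by splitting $\sigma^{-1}x$. By (4), it is also a renaming of $w'$. Consequently *the $G_w$-orbit of $x$ lies in one block of $w$*.

Suppose first that $G_w$ is intransitive. Then $\operatorname{con}w=\{x,x',z\}$ and $G_w=\langle(x\,x')\rangle$. If $x,x'$ are adjacent in their block, then $w\in\{xx',z\}^+\cup\{x'x,z\}^+$. The words $w'$ and $f((x\,x')w)$ then differ by a 3-cycle on $x,x',t$. By (b), $G_{w'}\supseteq A_4$, so (ii) holds. If $x,x'$ are not adjacent, then $w=(x_1x_2x_3)^k$ with $(x_1\,x_3)\in G_w$.

If $G_w$ is transitive, then $w$ has one block. So in all remaining cases $w=p_{n,k}$, and every split of $w$ is a renaming of $p_{n+1,k}$. There are three possibilities.

- *$G_w$ is generated by the shift.* Split $x_n$ in $w\approx(x_2\cdots x_nx_1)^k$. This shows that the group of $p_{n+1,k}$ contains its shift, so (iv) holds.
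- *$n=3$ and $(x_1\,x_3)\in G_w$.* Then
$$p_{4,k}\approx(x_4x_3x_1x_2)^k\quad\text{and}\quad p_{4,k}\approx(x_4x_2x_3x_1)^k$$
hold in $\mathbf N$. The permutations $(x_1\,x_4\,x_2\,x_3)$ and $(x_1\,x_4)$ generate $S_4$, so (iii) holds.
- *$n\ge4$.* Then $(x_1\,x_2)(x_3\,x_4)\in G_w$. Splitting $x_1$ gives
$$(x_1tx_2x_3x_4\cdots)^k\approx(x_2x_1tx_4x_3\cdots)^k .$$
The two sides differ by an odd permutation. By (b), the group is $S_{n+1}$, so (iii) holds. ∎

**Proposition 7.** *Assume* (a) *and* (b). *Let $u$ be a symmetric word with $n\ge3$ letters. If $v\in P$ has $n$ letters and $u\le v$, then $u\sim v$.*

*Proof.* Suppose not. Then $|v|>|u|$ by (W). Write $v=f_2f_1(u)$ in standard form. The map $f_1$ involves at least one append or split, so $f_1(u)$ has more than $n$ letters, and in particular at least four. All intermediate words lie in $P$, so $f_1(u)$ is symmetric by Lemma 6.

Since $v$ has only $n$ letters, $f_2$ begins with a merge, and its result lies in $P$. By (R2), the group of $f_1(u)$ is generated by a transposition. Such a group is not admissible on four or more letters. ∎

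**Proposition 8.** *Let $(P,G)$ be a scheme. An identity $u\approx v$ holds in $\mathbf N(P,G)$ if and only if either $u,v\notin P$, or $u\in P$ and $v\in G_uu$.*

*Proof.* Let $\eta$ be the relation described. It is an equivalence, since $G_{\sigma u}=G_u$ for $\sigma\in G_u$. It contains the defining identities and consists of consequences of them. So it suffices to show that every map $w\mapsto e\,\xi(w)\,e'$ preserves $\eta$.

Pairs outside $P$ stay outside $P$. By the standard factorization, it remains to prove that $f(w)\mathrel\eta f(\sigma w)$ when $f$ is elementary, $w\in P$ and $1\ne\sigma\in G_w$. This is clear for renamings, and also when both images lie outside $P$. Interchanging $w$ and $\sigma w$ if necessary, assume that $w'=f(w)\in P$.

- For an append, or a split of type (i), $f(\sigma w)=\sigma w'$ and $\sigma\in G_{w'}$.
- For a merge, (R2) gives $f(\sigma w)=w'$.
- For a split of type (ii), $f(\sigma w)$ is the image of $w'$ under a 3-cycle.
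- For a split of type (iii), $f(\sigma w)$ and $w'$ are power words with the same content and exponent.
- For a split of type (iv), $f(\sigma w)$ is the image of $w'$ under a power of its shift.

In every case $f(\sigma w)\in G_{w'}w'$. ∎

**Proof of Theorem 1.** Proposition 4 gives $1\Rightarrow3$ and $2\Rightarrow3$. Both words of a critical pair are symmetric, so Proposition 7 gives $3\Rightarrow4$. Proposition 5 gives $4\Rightarrow1$ and $4\Rightarrow2$.

Assume 4. By Lemma 6 the data (1) form a scheme, and by (a) we have $\mathbf N=\mathbf N(P,G)$. So $4\Rightarrow5$.

Conversely, let $(P,G)$ be a scheme. If $w\notin P$, then $x^{|w|}\notin P$, so $\mathbf N(P,G)$ is a nil-variety. By Proposition 8 it satisfies (a), and its data (1) are exactly $(P,G)$. This proves $5\Rightarrow4$ and uniqueness.

The description of all modular elements now follows from (F2) and (2). ∎

## 5. The finite test

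**Lemma 9.** *Let $w$ be symmetric and not a power word. Assume* (a) *and* (b) *up to length $3|w|+2$. Then every $v\in P$ with $w\le v$ has $|v|\le2|w|+2$.*

*Proof.* Write $v=f_2f_1(w)$ in standard form. The map $f_1$ consists of at most two appends followed by splits, and each split adds at most $|w|$ to the length.

None of the words arising in $f_1$ is a power word. Indeed, a split preserves the number of blocks, and an append produces a power word only from a linear word.

Suppose that $f_1$ involves two or more splits. Lemma 6 applies to all steps up to and including the second split. Both splits must therefore have type (i) or (ii). By (G1), each is applied to a word with exactly three letters. This is impossible, since the first split increases the number of letters. So there is at most one split, and the bound follows. ∎

**Proof of Theorem 2.** Necessity follows from Theorem 1. For sufficiency, assume the conditions up to length $3L+5$, and let $u\in P$ be longer than this.

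Suppose that a nontrivial defining identity, read in either direction, applies to $u$. Thus $u=f(w)$, where $w$ is one of its sides and $f=f_2f_1$ is in standard form. Then $w\in P$. By (a), the other side is $\sigma w$ with $1\ne\sigma\in G_w$. We claim that
$$f(\sigma w)\in S_uu\qquad\text{and}\qquad G_u=S_u.\tag{5}$$

By Lemma 9, $u$ lies above no symmetric non-power word of length at most $L+1$. Hence $w=p_{n,k}$ with $n\ge2$. Moreover, if $k\ge2$ then $f_1$ involves no append, since otherwise $wt$ or $tw$ would be such a word. Whether $k=1$ or $k\ge2$, it follows that
$$f_1(w)=(y_1\cdots y_m)^k,\qquad mk=|u|,$$
with distinct letters $y_i$, and that $f_1(\sigma w)$ is obtained from this word by permuting its letters.

Put $r=\max(n,4)+1$. Since $nk\le L$ and $n\ge2$, we have $rk\le3L$. So $5\le r<m$. The words $p_{n,k},\dots,p_{r,k}$ lie in $P$, and Lemma 6 applies to them. The word $p_{r-1,k}$ is symmetric and has at least four letters, so its splits must have type (iii). Thus $p_{r,k}$ has the full symmetric group. By (R2), none of its merges lies in $P$.

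Given $i\ne j$, cut $y_1\cdots y_m$ into $r$ nonempty factors, two of which are the single letters $y_i$ and $y_j$. This is possible because $5\le r\le m$. Substitute these factors for the letters of $p_{r,k}$. It follows that $(y_i\,y_j)\in G_{f_1(w)}$, and that merging $y_i$ with $y_j$ in $f_1(w)$ gives a word outside $P$. Hence $f_2$ is a renaming, and (5) follows.

Consequently every word of $P$ longer than $3L+5$ either is alone in its $\theta$-class or has its whole orbit as its class. Such words satisfy (a) and (b) and belong to no critical pair. So (a), (b), (c′) hold at all lengths, and Theorem 1 applies. ∎

**Proof of the first assertion of Theorem 3.** Let $\Sigma$ be a finite system with sides of length at most $L$, and put $\ell=3L+5$. Whether $\Sigma$ defines a nil-variety is semidecidable, so assume that it does.

Call a set $Q$ of words of length at most $\ell$, closed under renaming, a *certificate* if:

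- one application of an identity of $\Sigma$ to a word $u\in Q$ always gives a word of $S_uu$;
- $\Sigma$ implies $w\approx0$ for every $w\notin Q$ with $|w|\le\ell$.

There are finitely many candidates for $Q$. The first property is decidable and the second is semidecidable. The first property also forces $Q\subseteq P$. So a certificate exists exactly when (a) holds up to length $\ell$, and then $Q=\{w\in P:|w|\le\ell\}$.

Once a certificate is found, compute each $G_u$ with $u\in Q$ by rewriting inside the finite orbit $S_uu$. Then test (b) and (c′). By Theorem 2, this procedure accepts exactly the systems defining modular nil-varieties. ∎

If an algorithm for the equational theory of $\mathbf N$ is given, the same procedure decides whether $\mathbf N$ is modular.

## 6. Undecidability

Murskiĭ [4] constructed a finitely based semigroup variety with undecidable equational theory. We need an additional collapsing property, in the spirit of Markov's undecidability arguments: one particular consequence must make the whole variety 0-reduced. We obtain it by encoding two stacks as compositions of substitutions.

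Fix a finitely presented semigroup $\Pi=\langle\Gamma\mid R\rangle$ with undecidable word problem (Markov; Post [5]). Identify $\Delta=\Gamma\sqcup\{\#\}$ with $\{1,\dots,d\}$. For $j\in\Delta$ define an endomorphism of $\{a,b\}^+$ by
$$h_j(a)=(ab)^ja,\qquad h_j(b)=ab .$$
For $s=j_1\cdots j_m\in\Delta^*$ put $h_s=h_{j_1}\circ\cdots\circ h_{j_m}$. For the empty word $\varepsilon$, the map $h_\varepsilon$ is the identity.

Part (ii) of the next lemma is a form of Mignosi's theorem [3] on Sturmian words with bounded partial quotients. We give a direct proof.

**Lemma 10.**

(i) *If $\xi\colon\{a,b\}^+\to F$ is a homomorphism and $\xi\circ h_r=h_s$, then $s=s_0r$ and $\xi=h_{s_0}$ for some $s_0\in\Delta^*$.*

(ii) *There is $k\ge2$ such that no word $h_s(a)$ or $h_s(b)$ contains the $k$-th power of a nonempty word.*

*Proof.* (i) Let $g=\xi\circ h_j$. Then $g(b)=\xi(a)\xi(b)$, so $g\ne h_\varepsilon$. Moreover
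$$|g(a)|=j\,|g(b)|+|\xi(a)|,\qquad 0<|\xi(a)|<|g(b)| .$$
So $g$ determines $j$ and $|\xi(a)|$, and hence determines $\xi$. The claim follows by induction on $|r|$.

(ii) Put $c=2d+1$ and $k=2c^4$. For all $r\in\Delta^*$ and $j\in\Delta$,
$$|h_r(b)|\le|h_r(a)|\le c\,|h_r(b)|,\qquad |h_{rj}(a)|\le c\,|h_r(a)| .$$
Suppose that $v^k$ is a factor of $h_s(x)$, where $x\in\{a,b\}$. We may assume that $v$ is primitive.

Let $r$ be the shortest prefix of $s$ with $|h_r(b)|\ge|v|$, or let $r=s$ if there is none. The inequalities above give $|h_r(a)|\le c^2|v|$. Since $|h_s(x)|\ge k|v|>c^3|v|$, we must have $s=rijs'$ with $i,j\in\Delta$. In particular, $A=h_r(a)$ and $B=h_r(b)$ both have length at least $|v|$.

The word $h_s(x)$ is a product of copies of $h_{rij}(a)$ and $h_{rij}(b)$, each of length at most $c^4|v|$. So $v^k$ contains one of these two words. Both $h_j(a)$ and $h_j(b)$ contain $ab$, and $h_i(ab)$ contains $baab$. Therefore $v^k$ contains $BAAB$.

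As $v$ is primitive, all occurrences in $v^k$ of a given word of length at least $|v|$ start at positions congruent modulo $|v|$. Applying this to $A$ and then to $B$ shows that $|v|$ divides $|A|$ and $|B|$. Hence $A$ and $B$ are powers of the same conjugate of $v$, and $h_r(ab)=h_r(ba)$.

But each $h_j$ extends to an automorphism of the free group on $a,b$. So $h_r$ is injective, a contradiction. ∎

Fix this $k$. Let $h'_t$ be the copy of $h_t$ on two new letters $a',b'$, and let $z_0,\dots,z_4$ be five further letters. For $s,t\in\Delta^*$ put
$$[s,t]=z_0^k\,h_s(a)\,z_1^k\,h_s(b)\,z_2^k\,h'_t(a')\,z_3^k\,h'_t(b')\,z_4^k .$$
Let $\xi_{s,t}$ be the substitution that fixes each $z_i$, acts as $h_s$ on $a,b$, and acts as $h'_t$ on $a',b'$. Then
$$\xi_{s,t}([r,r'])=[sr,tr'].\tag{6}$$

**Lemma 11.** *If $[s,t]=e\,\xi([r,r'])\,e'$, then $e,e'$ are empty, $s=s_0r$ and $t=t_0r'$ for some $s_0,t_0$, and $\xi$ agrees with $\xi_{s_0,t_0}$ on the nine letters used.*

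*Proof.* Let $v^k$ be a factor of $[s,t]$. By Lemma 10(ii), $v$ contains some $z_i$. This letter occurs in $[s,t]$ exactly $k$ times, consecutively, so $v=z_i$.

Thus $[s,t]$ has exactly five occurrences of $k$-th powers. They must be $\xi(z_0)^k,\dots,\xi(z_4)^k$, in this order. So $\xi$ fixes each $z_i$, and $e,e'$ are empty. Comparing the factors between these powers gives $\xi\circ h_r=h_s$ and $\xi\circ h'_{r'}=h'_t$. Apply Lemma 10(i). ∎

By (6) and Lemma 11, applying an identity $[r,r']\approx[q,q']$ to a word $[s,t]$ means exactly replacing suffixes $r,r'$ of $s,t$ by $q,q'$, or conversely.

**Proof of the second assertion of Theorem 3.** For $u,v\in\Gamma^+$ let $\Sigma(u,v)$ be the finite system
$$
\begin{aligned}
&\text{(I)}&&[\varepsilon,\varepsilon]\approx[\#u,\#],\\
&\text{(II)}&&[\gamma,\varepsilon]\approx[\varepsilon,\gamma]&&(\gamma\in\Gamma),\\
&\text{(III)}&&[r,\varepsilon]\approx[q,\varepsilon]&&((r,q)\in R),\\
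&\text{(IV)}&&[\#v,\#]\approx0 .
\end{aligned}
$$
It is computable from $u,v$, and by (IV) it defines a nil-variety $\mathbf N$. We show that $\mathbf N$ is modular if and only if $u=v$ in $\Pi$.

*Suppose that $u=v$ in $\Pi$.* A relation of $R$ can be applied at any position of $w\in\Gamma^+$ inside $[\#w,\#]$: move the following suffix to the second coordinate by (II), apply (III), and move the suffix back. Hence $\mathbf N$ satisfies
$$[\varepsilon,\varepsilon]\approx[\#u,\#]\approx[\#v,\#]\approx0 .$$
By (6), the single identity $[\varepsilon,\varepsilon]\approx0$ implies all of $\Sigma(u,v)$. So $\mathbf N$ is 0-reduced, and it is modular by Theorem 1.

*Suppose that $u\ne v$ in $\Pi$.* Write $\tilde t$ for the reversal of $t$. Let $\mathcal C$ be the set of all words
$$[\#s_1\cdots\#s_m,\ \#t_1\cdots\#t_m]\qquad(m\ge0,\ s_i,t_i\in\Gamma^*)$$
such that each $s_i\tilde t_i$ is nonempty and equals $u$ in $\Pi$.

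On a word of $\mathcal C$, identity (I) adds or removes a last pair $(s_m,t_m)=(u,\varepsilon)$. Identities (II) and (III) apply only when $m\ge1$. They change only the last pair, and they preserve the value of $s_m\tilde t_m$ in $\Pi$. Identity (IV) could apply only if $s_m=v$ and $t_m=\varepsilon$, which would give $u=v$ in $\Pi$.

So the $\theta$-class of $[\varepsilon,\varepsilon]$ lies in $\mathcal C$, and therefore $[\varepsilon,\varepsilon]\in P$. The two sides of (I) have different lengths, so (a) fails. By Proposition 4, $\mathbf N$ is modular in neither lattice.

An algorithm deciding modularity would therefore solve the word problem of $\Pi$. ∎

## References

1. J. Ježek, *The lattice of equational theories. Part I: Modular elements*, Czechoslovak Math. J. 31 (1981), 127–152.
2. J. Ježek, R. N. McKenzie, *Definability in the lattice of equational theories of semigroups*, Semigroup Forum 46 (1993), 199–245.
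3. F. Mignosi, *Infinite words with linear subword complexity*, Theoret. Comput. Sci. 65 (1989), 221–242.
4. V. L. Murskiĭ, *Examples of varieties of semigroups*, Mat. Zametki 3 (1968), 663–670.
5. E. L. Post, *Recursive unsolvability of a problem of Thue*, J. Symbolic Logic 12 (1947), 1–11.
6. V. Yu. Shaprynskiĭ, D. V. Skokov, *Modular elements of the lattices of varieties of semigroups and epigroups. I*, arXiv:2511.19010 (2025).
7. V. Yu. Shaprynskiĭ, D. V. Skokov, B. M. Vernikov, *Special elements of the lattice of epigroup varieties*, Algebra Universalis 76 (2016), 1–30.
8. V. Yu. Shaprynskiĭ, D. V. Skokov, B. M. Vernikov, *Cancellable elements of the lattices of varieties of semigroups and epigroups*, arXiv:1810.01610 (2018).
9. L. N. Shevrin, B. M. Vernikov, M. V. Volkov, *Lattices of semigroup varieties*, Russian Math. (Iz. VUZ) 53, no. 3 (2009), 1–28.
10. D. V. Skokov, B. M. Vernikov, *On modular and cancellable elements of the lattice of semigroup varieties*, Siberian Electronic Math. Reports 16 (2019), 175–186.
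11. B. M. Vernikov, *On modular elements of the lattice of semigroup varieties*, Comment. Math. Univ. Carolin. 48 (2007), 595–606.
12. M. V. Volkov, *Modular elements of the lattice of semigroup varieties*, Contrib. General Algebra 16 (2005), 275–288.
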